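\documentclass{amsart}
\usepackage{amsmath, amssymb}
\title{Complementary syzygies of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\field}{{\bf k}}
\newcommand{\tH}{\tilde{H}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\begin{abstract}
Faridi asked whether a syzygy of a monomial ideal in homological degree $a+b$ always breaks into syzygies in degrees $a$ and $b$ whose multidegrees are complementary. We prove that it does for every monomial ideal when $\min(a,b)\le 2$. We prove it for all $a$ and $b$ when the ideal is generic, or the quotient has projective dimension at most five or regularity at most two. The question in full generality remains open.
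\end{abstract}


\maketitle

\section{Introduction and preliminaries}
A syzygy far out in a minimal free resolution forces the existence of many earlier syzygies, and it is natural to ask where they lie. For monomial ideals, the best known statement of this kind is the subadditivity of the maximal shifts, which was proved by Adiprasito, Bj\"orner, Hakavuori, Margaritis, and Welker \cite{ABHMW} after partial results such as \cite{HS} and \cite{Ka}. Faridi \cite{Fa} proposed a stronger, multigraded statement that does not follow from their theorem. We establish it whenever one of the two homological degrees involved is at most two, and in all degrees for several classes of ideals. We do not settle it in general.

Let $\field$ be any field, let $V$ be a set of size $n$, and let $S=\field[x_v:v\in V]$. Let $\Delta$ be a simplicial complex on $V$, where we do not require every element of $V$ to be a vertex, and let $I\subset S$ be its Stanley-Reisner ideal. The multidegrees in the minimal free resolution of $S/I$ are squarefree, so we regard them as subsets of $V$. We write $\beta_{j,W}$ for the multigraded Betti numbers of $S/I$. If $\Delta[W]$ denotes the induced subcomplex on $W$, then Hochster's formula (see \cite[Theorem II.4.8]{St}) reads
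\begin{equation}
\label{hochster}
\beta_{j,W}=\dim_\field \tH_{|W|-j-1}(\Delta[W]).
\end{equation}
We let $\pd(W)$ be the projective dimension of the Stanley-Reisner ring of $\Delta[W]$ over $\field[x_v:v\in W]$. We let $\hgt(W)$ be its codimension, which is $|W|$ minus the largest size of a face of $\Delta[W]$.

An \textit{$(a,b)$-splitting} is a pair $(X,Y)$ of subsets of $V$ such that
$$\beta_{a,X}\neq 0,\qquad \beta_{b,Y}\neq 0,\qquad X\cup Y=V,\qquad X\cap Y\in\Delta.$$
The last two conditions say that $X$ and $Y$ are complements in the lcm lattice of $I$ \cite{GPW}. The following is Faridi's question.

\begin{problem}
\label{faridi}
\cite{Fa} Let $a,b\ge 1$ and suppose that $\beta_{a+b,V}\neq 0$. Is there an $(a,b)$-splitting?
\end{problem}

Faridi gave a positive answer for facet ideals of simplicial forests. Faridi and Shahada \cite{FS} restated the problem in terms of induced subcomplexes and links, and they answered it in special cases, notably in the lowest strand of the resolution. The case $a=1$ is implicit in the work of Herzog and Srinivasan \cite{HS}. The main theorem of \cite{ABHMW} supplies, for all $a$ and $b$, a pair that satisfies every condition except $X\cap Y\in\Delta$. Our result is the following.

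\begin{theorem}
\label{main}
Let $a,b\ge 1$, suppose that $\beta_{a+b,V}\neq 0$, and set $d=n-a-b-1$, so that $\tH_d(\Delta)\neq 0$. There is an $(a,b)$-splitting in each of the following cases.
\begin{enumerate}
\item $\min(a,b)\le 2$.
\item $d\le 1$.
\item Some $d$-cycle of $\Delta$ has a facet of $\Delta$ in its support. This holds whenever $\Delta$ is sequentially Cohen-Macaulay.
\item The Scarf complex of $I$ is a resolution.
\end{enumerate}
\end{theorem}

One step of our argument resembles Goff's proof \cite{Go} of the Nagel--Reiner bound for bipartite graphs, which also suggested the form of the splitting in case (3). Goff adds a minimally chosen set of vertices to an induced subcomplex. The Mayer-Vietoris sequence then shows that a given homology class either survives or produces a new class one degree higher, and the minimal choice controls where the new class lies. We take a similar step with one of two classes that are paired with each other by a multiplication on the resolution. When the first class moves up one homological degree, its partner moves down one, and the minimal choice controls the intersection of their multidegrees.

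Two ideas are borrowed. Multiplications on resolutions were used to study subadditivity in \cite{Ka} and, in the form of a shuffle product, in \cite{ABHMW}. The subcomplex $E$ in the proof of Proposition \ref{almostCM} is an algebraic form of the homotopy complementation formula of Bj\"orner and Walker \cite{BW}.

\section{Splitting a syzygy}
In this section we prove Theorem \ref{main}. Throughout, $a,b\geq 1$, $i=a+b$, $d=n-i-1$, and $\beta_{i,V}\neq 0$.

Fix a multihomogeneous basis of the minimal free resolution of $S/I$. Setting every variable equal to $1$ gives a complex $F$ of vector spaces with the same basis. We call the homological degree of a basis element $e$ its \textit{index}, and we denote its multidegree by $\deg e\subseteq V$. The basis element of index $0$ is written $1$. By minimality, if $e\neq 1$ then $\partial e$ is a nonzero combination of basis elements whose multidegrees are properly contained in $\deg e$.

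Let $F[W]$ be the subcomplex spanned by the basis elements with $\deg e\subseteq W$. It is isomorphic to the strand of the resolution in multidegree $W$, so it is acyclic if $W\notin\Delta$. If $W\in\Delta$, then $F[W]$ is spanned by $1$, by (\ref{hochster}).

For disjoint $U,\sigma\subseteq V$, let $F(U,\sigma)$ be the quotient of $F[U\cup\sigma]$ by the span of the basis elements with $U\not\subseteq\deg e$. Its basis consists of the $e$ with $U\subseteq\deg e\subseteq U\cup\sigma$. For $v\notin U\cup\sigma$, there is an exact sequence
\begin{equation}
\label{MV}
0\rightarrow F(U,\sigma)\rightarrow F(U,\sigma\cup\{v\})\rightarrow F(U\cup\{v\},\sigma)\rightarrow 0.
\end{equation}
This is our form of the Mayer-Vietoris sequence for the link and deletion of $v$. When $v$ is added to $\sigma$, a class in $H_j(F(U,\sigma))$ either survives or comes from a class in $H_{j+1}(F(U\cup\{v\},\sigma))$. The first part of the next lemma says that no class survives once $\sigma$ has become a nonface.

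\begin{lemma}
\label{links}
If $\sigma\notin\Delta$, then $F(U,\sigma)$ is acyclic. If $\sigma\in\Delta$, then $H_j(F(U,\sigma))=0$ for all $j<\hgt(U\cup\sigma)$.
\end{lemma}

\begin{proof}
The first claim holds for $U=\emptyset$, and it follows in general from (\ref{MV}) by induction on $|U|$.

For the second claim, let $\Lambda$ be the link of $\sigma$ in $\Delta[U\cup\sigma]$. Take the minimal resolution of the Stanley-Reisner ring of $\Delta[U\cup\sigma]$ and set $x_v=1$ for $v\in\sigma$. The result is a free resolution of the Stanley-Reisner ring of $\Lambda$ over $\field[x_v:v\in U]$. After tensoring with $\field$, its part in multidegree $U$ is $F(U,\sigma)$. By Hochster's formula, $H_j(F(U,\sigma))\neq0$ implies $\tH_{|U|-j-1}(\Lambda)\neq 0$. Then $\Lambda$ has a face of size $|U|-j$, and its union with $\sigma$ shows that $\hgt(U\cup\sigma)\le j$.
\end{proof}

We use the acyclic carrier argument in the following form. Consider nonnegatively graded complexes $E$ with a basis labelled by subsets of $V$, such that the span $E[W]$ of the basis elements with label contained in $W$ is a subcomplex for every $W$. Assume that there is a single basis element $1$ in degree $0$, with label $\emptyset$, and that all other labels are nonfaces. Call a linear map $E\rightarrow E'$ between two such complexes \textit{carried} if it sends $E[W]$ into $E'[W]$ for all $W$. Suppose that $E'[W]$ is acyclic for every nonface $W$. Then there is a carried chain map with $1\mapsto 1$, and any two such maps differ by a carried homotopy. Both statements are proved by defining the map on one basis element at a time, in order of degree. If we only know that $H_j(E'[W])=0$ for $j<i$, the chain map still exists in degrees up to $i$.

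Label $e\in F$ by $\deg e$, and label $e\otimes e'\in F\otimes F$ by $\deg e\cup\deg e'$. Call $e\otimes e'$ \textit{spanning} if its label is $V$. Choose a carried chain map $\mu:F\otimes F\rightarrow F$ with $\mu(1\otimes 1)=1$, and choose a basis element $\zeta$ of index $i$ and multidegree $V$. Let $z:F\rightarrow\field$ read off the coefficient of $\zeta$, and set $B=z\circ\mu$. The functional $z$ vanishes on boundaries and on $F[W]$ for $W\neq V$. Hence $B$ vanishes on boundaries and on non-spanning tensors.

\begin{lemma}
\label{cycle}
Let $E$ be a subcomplex of $F\otimes F$ spanned by a set of basis tensors that includes $1\otimes 1$. Suppose that $H_j(E[W])=0$ for all $j<i$ and all $W\notin\Delta$. Then there is $\gamma\in E_i$ such that $B(\gamma)=1$ and $\partial\gamma$ involves no spanning tensor.
\end{lemma}

\begin{proof}
Let $g:F\rightarrow E$ be a carried chain map in degrees up to $i$, and set $\gamma=g(\zeta)$. Then $\partial\gamma=g(\partial\zeta)$ involves no spanning tensor. A carried homotopy $h$ between $\mu g$ and the identity gives $\mu(\gamma)=\zeta+\partial h(\zeta)+h(\partial\zeta)$, and $z$ vanishes on the last two terms.
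\end{proof}

The next proposition is the heart of the paper. It says that a single almost Cohen-Macaulay induced subcomplex of the right kind forces a splitting, whether or not it has anything to do with $\zeta$.

\begin{proposition}
\label{almostCM}
Suppose that some $X\subseteq V$ satisfies $\beta_{a,X}\neq 0$, $\pd(X)=a$, and $\hgt(X)\ge a-1$. Then there is an $(a,b)$-splitting.
\end{proposition}

\begin{proof}
Let $F'$ be the subcomplex of $F$ spanned by the basis elements $c$ with $X\cap\deg c\in\Delta$, and let $E=F[X]\otimes F'$. For any $W$ we have $E[W]=F[W\cap X]\otimes F'[W]$. If $W\cap X\notin\Delta$, then the first factor is acyclic. If $W\cap X\in\Delta$, then $E[W]=1\otimes F[W]$. Thus $E[W]$ is acyclic for every nonface $W$, and Lemma \ref{cycle} applies.

Let $\bar E$ be the quotient of $E$ by the non-spanning tensors. As a vector space,
$$\bar E=\bigoplus_c F(X\setminus\sigma_c,\sigma_c)\otimes c,\qquad \sigma_c=X\cap\deg c,$$
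where $c$ runs over the basis elements with $X\cup\deg c=V$ and $\sigma_c\in\Delta$. If one of these has index $b$, then $(X,\deg c)$ is a splitting. We therefore assume that none does.

By Lemma \ref{cycle}, there is a cycle $\gamma=\sum_c u_c\otimes c$ of degree $i$ in $\bar E$ with $B(\gamma)\neq 0$. Since $\pd(X)=a$, every $c$ that occurs has index at least $b$, and hence at least $b+1$. Choose $\gamma$ so that the largest index $q$ that occurs is as small as possible. If $c$ has index $q$, then $u_c$ is a cycle of degree $i-q$ in $F(X\setminus\sigma_c,\sigma_c)$. Suppose that $q\ge b+2$. Then $i-q\le a-2<\hgt(X)$, so Lemma \ref{links} gives $u_c=\partial f_c$ for every such $c$. Subtracting $\partial(\sum f_c\otimes c)$ from $\gamma$ lowers $q$ without changing $B(\gamma)$, a contradiction. Hence $q=b+1$.

We conclude that there are a basis element $c$ of index $b+1$ and a cycle $u$ of degree $a-1$ in $F(U,\sigma)$ with $B(u\otimes c)\neq 0$. Here we write
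$$C=\deg c,\qquad \sigma=X\cap C\in\Delta,\qquad U=X\setminus\sigma=V\setminus C.$$

We now add vertices to $\sigma$ until $u$ dies. The set $C$ is a nonface. Among all nonfaces $s\subseteq C$, choose one for which $X'=X\cup s$ is minimal under inclusion. Then
\begin{equation}
\label{minimal}
X\cup s'=X'\quad\mbox{for every nonface } s'\subseteq X'\cap C.
\end{equation}
Since $X'\cap C$ is a nonface, Lemma \ref{links} gives $u=\partial f$ in $F(U,X'\cap C)$ for some $f$ of degree $a$. Regard $u$ and $f$ as elements of $F[X']$. Then $\partial f-u$ involves only basis elements whose multidegree does not contain $U$, and their tensors with $c$ are non-spanning. Because $B$ vanishes on $\partial(f\otimes c)$,
$$0\neq B(u\otimes c)=B(\partial f\otimes c)=\pm B(f\otimes\partial c).$$
So there are a basis element $e$ of index $a$ in $f$ and a basis element $e'$ of index $b$ in $\partial c$ such that $e\otimes e'$ is spanning. Set $Y=\deg e'$, and note that $\deg e\subseteq X'$ and $Y\subseteq C$. There are two possibilities.

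\smallskip
\noindent Case 1: $Y\cap\deg e\in\Delta$. Then $(\deg e,Y)$ is a splitting.

\smallskip
\noindent Case 2: $Y\cap\deg e\notin\Delta$. Applying (\ref{minimal}) to $s'=Y\cap\deg e$ gives $X'\subseteq X\cup Y$. Hence $V=\deg e\cup Y\subseteq X\cup Y$. Also $X\cap Y\subseteq\sigma$ is a face, so $(X,Y)$ is a splitting.
\end{proof}

Our second criterion applies when a nontrivial $d$-cycle misses $b$ elements of $V$. The set $\sigma$ that it produces has the same shape as in \cite{Go}: each added vertex raises the degree of the homology by one.

\begin{proposition}
\label{carrier}
Suppose that $|X|=a+d+1$ and that the map $\tH_d(\Delta[X])\rightarrow\tH_d(\Delta)$ is nonzero. Then $(X,(V\setminus X)\cup\sigma)$ is an $(a,b)$-splitting for some face $\sigma\subseteq X$.
\end{proposition}

\begin{proof}
Set $U=V\setminus X$, so that $|U|=b$. By (\ref{hochster}), we have $\beta_{a,X}\neq0$, and it suffices to find a face $\sigma\subseteq X$ with $\tH_{|\sigma|-1}(\Delta[U\cup\sigma])\neq 0$. Suppose that there is none. For each face $\sigma\subseteq X$, starting with the empty face, we define a $|\sigma|$-chain $h(\sigma)$ of $\Delta[U\cup\sigma]$ with $\partial h(\sigma)=\sigma-h(\partial\sigma)$. This is possible by induction on $|\sigma|$, because the right side is a $(|\sigma|-1)$-cycle of $\Delta[U\cup\sigma]$. Then every cycle of $\Delta[X]$ is a boundary in $\Delta$, contrary to the hypothesis.
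\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By symmetry we may assume that $a\le 2$. Taking boundaries repeatedly, starting from $\zeta$, shows that $F$ has basis elements of index $a$. Choose $X$ minimal with $\beta_{a,X}\neq 0$. A basis element of $F[X]$ of index greater than $a$ would lead, in the same way, to one of index $a$ whose multidegree is properly contained in $X$. Hence $\pd(X)=a$. Since $X$ is a nonface, $\hgt(X)\ge 1\ge a-1$, and Proposition \ref{almostCM} applies.

\smallskip
(2) If $d=-1$, then $\Delta=\{\emptyset\}$ and any partition of $V$ into sets of sizes $a$ and $b$ is a splitting. If $d=0$, apply Proposition \ref{carrier} to a set of size $a+1$ that meets two components of $\Delta$.

Let $d=1$. Take a shortest cycle in the graph of $\Delta$ whose class in $\tH_1(\Delta)$ is nonzero, and let $\ell$ be its length. It has no chord and is not the boundary of a $2$-face, so it is an induced subcomplex. If $a\ge\ell-2$, apply Proposition \ref{carrier} to a set of size $a+2$ that contains the cycle. If $a\le \ell-3$, let $X$ consist of $a$ consecutive vertices of the cycle and one more vertex of the cycle that is adjacent to none of them. Then $\Delta[X]$ is a disconnected graph on $a+1$ vertices. By (\ref{hochster}), $\beta_{a,X}\neq0$ and $\pd(X)=a$. Also $\hgt(X)\ge a-1$, so Proposition \ref{almostCM} applies.

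\smallskip
(3) Let $T$ be a facet in the support of a $d$-cycle, and set $W=V\setminus T$, so that $|W|=i$. Let $K$ be the Koszul complex on $\{x_v:v\in W\}$ with every variable set equal to $1$. It has basis $k_U$ for $U\subseteq W$. For $U\neq\emptyset$, label $k_U$ by $U\cup T$, which is a nonface. Let $\kappa:K\rightarrow F$ be a carried chain map with $k_\emptyset\mapsto 1$.

After restoring the variables, $\kappa$ lifts the map $S/(x_v:v\in W)\rightarrow S/I$ given by multiplication by $\prod_{v\in T}x_v$. We claim that the induced map on $\Tor_i(-,\field)$ is nonzero. Compute it with the Koszul complex on all the variables. The strand of that complex for $S/I$ in multidegree $V$ is, up to signs, the reduced cochain complex of $\Delta$. The image of the generator is the cochain dual to $T$. This cochain is nonzero on a cycle, so it is not a coboundary, which proves the claim. Therefore $\kappa(k_W)$ involves a basis element of multidegree $V$, and we take that element as $\zeta$.

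Partition $W$ into sets $W_1$ and $W_2$ of sizes $a$ and $b$. The formula
$$\kappa'(k_{U_1}\wedge k_{U_2})=\mu(\kappa(k_{U_1})\otimes\kappa(k_{U_2})),\qquad U_1\subseteq W_1,\ U_2\subseteq W_2,$$
defines a second carried chain map $K\rightarrow F$, so $\kappa$ and $\kappa'$ differ by a carried homotopy. No term of $\partial k_W$ has label $V$, and hence
$$B(\kappa(k_{W_1})\otimes\kappa(k_{W_2}))=\pm z(\kappa(k_W))\neq 0.$$
So there is a spanning tensor $e\otimes e'$ with indices $a$ and $b$, with $\deg e\subseteq W_1\cup T$ and $\deg e'\subseteq W_2\cup T$. Then $\deg e\cap\deg e'\subseteq T$, and $(\deg e,\deg e')$ is a splitting.

Now suppose that $\Delta$ is sequentially Cohen-Macaulay. By a theorem of Duval \cite{Du}, the subcomplex generated by the $(d+1)$-faces of $\Delta$ is Cohen-Macaulay, so all of its $d$-cycles are boundaries. A $d$-cycle of $\Delta$ with no facet in its support lies in this subcomplex. Since $\tH_d(\Delta)\neq0$, some $d$-cycle has a facet in its support.

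\smallskip
(4) Let $\mathcal T$ be the Taylor complex of $I$ with every variable set equal to $1$. It is the exterior algebra on the minimal nonfaces of $\Delta$, and its differential is a derivation. A set of minimal nonfaces is labelled by its union. By hypothesis, we may take $F$ to be the subcomplex of $\mathcal T$ spanned by the sets whose label is shared by no other set \cite{BPS}. Such a set contains every minimal nonface that lies in its label. Choose a carried chain map $\pi:\mathcal T\rightarrow F$ with $\pi(1)=1$, and take $\mu(e\otimes e')=\pi(e\wedge e')$. If $\deg e\cap\deg e'\notin\Delta$, then $e$ and $e'$ share a minimal nonface, and so $B(e\otimes e')=0$.

Let $E$ be spanned by the tensors $e\otimes e'$ in which $e$ has index at most $a$ and $e'$ has index at most $b$. For a nonface $W$, the complex $E[W]$ is the tensor product of two truncations of the acyclic complex $F[W]$. One has homology only in degree $a$, and the other only in degree $b$. By the K\"unneth formula, $E[W]$ has homology only in degree $i$. Lemma \ref{cycle} now gives basis elements $e$ and $e'$ of indices $a$ and $b$ with $B(e\otimes e')\neq 0$, and $(\deg e,\deg e')$ is a splitting.
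\end{proof}

\section{Remarks and conclusions}
Although Problem \ref{faridi} is posed for the top multidegree of a squarefree ideal, our results extend to all multidegrees of arbitrary monomial ideals.

\begin{corollary}
Let $J\subset S$ be a monomial ideal, let $a,b\ge1$, and let $m$ be a monomial with $\beta_{a+b,m}(S/J)\neq 0$. Suppose that $\min(a,b)\le 2$, or $\pd(S/J)\le 5$, or $\reg(S/J)\le 2$, or $J$ is generic in the sense of \cite{BPS}. Then there are monomials $m_1$ and $m_2$ such that
$$\beta_{a,m_1}(S/J)\neq0,\quad \beta_{b,m_2}(S/J)\neq 0,\quad \operatorname{lcm}(m_1,m_2)=m,\quad \gcd(m_1,m_2)\notin J.$$
\end{corollary}

\begin{proof}
Discard the minimal generators that do not divide $m$, and polarize. This preserves the part of the lcm lattice below $m$, together with its Betti numbers and their total degrees \cite{GPW}. So we may assume that $J=I$ and that $m$ is the product of all the variables. If $\pd(S/J)\le5$, then $\min(a,b)\le 2$. If $\reg(S/J)\le 2$, then $d+1=n-a-b\le 2$. A generic ideal is resolved by its Scarf complex \cite{BPS}, and this property survives both reductions. In each case Theorem \ref{main} applies.
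\end{proof}

Under Alexander duality, Betti numbers become the homology of links. Part (1) of Theorem \ref{main} then becomes a statement about arbitrary simplicial complexes.

\begin{corollary}
Let $\Gamma$ be a simplicial complex with $\tH_q(\Gamma)\neq 0$ for some $q\ge 1$. Then $\Gamma$ has disjoint faces $\sigma$ and $\tau$ such that $\sigma\cup\tau\notin\Gamma$, the link of $\sigma$ is disconnected, and the link of $\tau$ has nonzero reduced homology in degree $q-2$.
\end{corollary}

\begin{proof}
Let $\Delta$ be the Alexander dual of $\Gamma$. For $j\geq 1$, the number $\beta_{j,W}$ is the dimension of $\tH_{j-2}$ of the link of $V\setminus W$ in $\Gamma$. Hence $\beta_{q+2,V}\neq 0$. Take a $(2,q)$-splitting $(X,Y)$, and set $\sigma=V\setminus X$ and $\tau=V\setminus Y$.
\end{proof}

Our results also restrict the possible counterexamples to Problem \ref{faridi}. By Theorem \ref{main}, a counterexample has $a,b\ge 3$ and $2\le d<\dim\Delta$. In particular, it involves at least nine variables. By Proposition \ref{carrier}, every $d$-cycle that is not a boundary must use more than $n-\min(a,b)$ vertices.

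If $a=3$, consider any $X$ that is minimal with $\beta_{3,X}\neq 0$. Then $\pd(X)=3$, so Proposition \ref{almostCM} applies unless $\hgt(X)=1$. Thus the first case that we leave open is the following.

\begin{problem}
Suppose that $\beta_{b+3,V}\neq 0$, and that for every minimal $X$ with $\beta_{3,X}\neq 0$, the generators of $I$ supported in $X$ have a variable in common. Is there a $(3,b)$-splitting?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ABHMW} K. Adiprasito, A. Bj\"orner, J. Hakavuori, M. Margaritis, and V. Welker, Subadditivity of shifts, Eilenberg--Zilber shuffle products and homology of lattices, arXiv:2404.16643.

\bibitem{BPS} D. Bayer, I. Peeva, and B. Sturmfels, Monomial resolutions, Math. Res. Lett. 5 (1998), 31--46.

\bibitem{BW} A. Bj\"orner and J. W. Walker, A homotopy complementation formula for partially ordered sets, European J. Combin. 4 (1983), 11--19.

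\bibitem{Du} A. M. Duval, Algebraic shifting and sequentially Cohen-Macaulay simplicial complexes, Electron. J. Combin. 3 (1996), R21.

\bibitem{Fa} S. Faridi, Lattice complements and the subadditivity of syzygies of simplicial forests, J. Commut. Algebra 11 (2019), 535--546.

\bibitem{FS} S. Faridi and M. Shahada, Breaking up simplicial homology and subadditivity of syzygies, J. Algebraic Combin. 55 (2022), 277--295.

\bibitem{GPW} V. Gasharov, I. Peeva, and V. Welker, The lcm-lattice in monomial resolutions, Math. Res. Lett. 6 (1999), 521--532.

\bibitem{Go} M. Goff, Bounding Betti numbers of bipartite graph ideals, arXiv preprint, July 2008.

\bibitem{HS} J. Herzog and H. Srinivasan, A note on the subadditivity problem for maximal shifts in free resolutions, in Commutative Algebra and Noncommutative Algebraic Geometry II, Math. Sci. Res. Inst. Publ. 68, Cambridge Univ. Press, 2015.

\bibitem{Ka} L. Katth\"an, The structure of DGA resolutions of monomial ideals, J. Pure Appl. Algebra 223 (2019), 1227--1245.

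\bibitem{St} R. Stanley, Combinatorics and Commutative Algebra, second edition, Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
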